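# The Exact Limits of Self-Enforcement in Repeated Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu (2023) showed that when long-lived hospitals hire a new cohort of students every period, any non-vanishing class of hospitals in a large market can be induced to leave seats empty with some positive probability. I determine how far such incentives reach. For large markets I give a necessary and sufficient condition for a class to be induced to reduce its capacity. Under mild conditions I also find the exact set of hiring patterns that patient hospitals can sustain, and hence the optimal vacancy probability. When top students are plentiful, I find the critical discount factor. For finite markets I characterize the untouchable hospitals, which can go well beyond the top coalition sequence, and prove a folk theorem that is never vacuous.

## 1 Introduction

Rural hospitals struggle to recruit residents, and a one-shot stable mechanism cannot help them: a hospital with a vacancy receives the same students in all stable matchings (Roth, 1986). Liu (2023) observed that hospitals return to the market every year. A clearing house can therefore ask urban hospitals to hire less, and back the request with its future recommendations.

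Liu proves four theorems, which I number as in the arXiv version. Hospitals in the *top coalition sequence* cannot be moved by any self-enforcing matching process (Theorem 1). The others can be held to any lottery that pays each of them strictly more than its minmax payoff (Theorem 2). In large markets, a top class of hospitals that is negligible relative to the top tier of students always fills its seats (Theorem 3). A class with a positive share of the market can be made to leave seats empty with some probability $p^*>0$, once the discount factor exceeds some $\underline\delta<1$ (Theorem 4).

These results do not say how many residents can be redirected, or how much patience this takes. They also leave some hospitals unclassified. This paper addresses both gaps.

**Repeated Matching.** There may be no lottery that pays every hospital outside the top coalition sequence strictly more than its minmax payoff. Theorem 1 identifies the only obstruction, a group of hospitals that I call a *top block*. Removing top blocks repeatedly yields exactly the untouchable hospitals, and the exact limit set of outcomes.

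**Large Repeated Matching.** I sharpen Liu's Theorem 4 in three ways.

Theorem 2 replaces its hypothesis by a necessary and sufficient one. The number of seats at or above the class must be of the same order as the number of students at or above some tier.

Theorem 3, the main result, replaces its conclusion by a full characterization. Each class has an explicit payoff floor, and the sustainable hiring patterns are asymptotically those that can pay every hospital its floor. The optimal $p^*$ is then the value of a linear program.

Theorem 4 gives the optimal trade-off between $p^*$ and the discount factor in closed form, for classes that can be staffed entirely from the top tier.

### 1.1 Related Literature

First, the model and the idea of punishing a hospital by assigning its favorite students elsewhere are due to Liu (2023). Top coalitions go back to Banerjee, Konishi and Sönmez (2001), and Ali and Liu (2019) study coalitions in general repeated games. In a market with wages, Liu, Wang and Zhang (2023) show that a firm's minmax payoff results from deleting a fixed number of workers adversarially. My floors have a similar form. Without wages, however, a student can be withheld from a hospital only by an employer whom she prefers, and this is the main difficulty here.

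Second, the enforcement schemes follow Fudenberg and Maskin (1986), Abreu (1988), and Abreu, Dutta and Smith (1994). Fudenberg, Levine and Takahashi (2007) compute limit payoffs of general repeated games by successively restricting play. Theorem 1 is in that spirit, and shows that here each restriction splits off a separate submarket.

Third, the large-market proofs borrow the near-efficiency of serial dictatorship (Che and Tercieux, 2018), the rounding of expected assignments (Budish et al., 2013), cutoffs (Azevedo and Leshno, 2016), and the union bound for Hall's condition (Erdős and Rényi, 1964). Lemma 8 is a dynamic relative of the short-side advantage of Ashlagi, Kanoria and Leshno (2017).

## 2 Example

**Untouchable Hospitals without a Top Coalition.** Two hospitals have two seats each and the following additive values. Every student prefers either hospital to unemployment.

| | $w_1$ | $w_2$ | $w_3$ | $w_4$ |
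|---|---|---|---|---|
| Value to $f_1$ | 10 | 7 | 5 | 1 |
| Value to $f_2$ | 7 | 10 | 1 | 5 |
| Student's first choice | $f_1$ | $f_2$ | $f_1$ | $f_2$ |

A top coalition is a hospital together with its favorite set of students, all of whom rank it first. There is none here, because both hospitals want $\{w_1,w_2\}$. Yet each hospital can secure 15 in every period, and total payoffs never exceed 30. So only one matching can ever be played.

**How Much Can Rural Hospitals Gain?** Now take $n$ hospitals with one seat each, in three equal classes that all students rank in the same order. The third class is rural. There are $3n/4$ students, and hospitals' values for them are independent and uniform on $[1,2]$. A stable matching fills one quarter of the rural seats.

The floors in Theorem 3 are
$$2-\tfrac49(1-e^{-1})\approx1.719,\qquad \tfrac{10}{9},\qquad 0 .$$
A hire is worth at most 2, so the urban classes must fill about 86.0% and 55.6% of their seats. This leaves enough students for 83.5% of the rural seats. In large markets patient hospitals can approach this figure, and no self-enforcing process does better. By Theorem 4, the top class can be induced to reduce its capacity above the discount factor $\delta^*\approx0.877$, and not below it.

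## 3 Repeated Matching Market

### 3.1 Model

**Stage Game.** A finite set $\mathcal F$ of hospitals meets a new finite cohort of students in each period. Hospital $f$ has $q_f\ge1$ seats and a utility $u_f$ over sets of students, with $u_f(\emptyset)=0$. Each student $w$ strictly ranks the hospitals and unemployment. A matching $m$ is *acceptable* if no student prefers unemployment to her assignment. Write $u_f(m)=u_f(m(f))$.

Student $w$ is *available* to $f$ at $m$ if $f\succeq_w m(w)$. Let $b_f(m)$ be the highest utility that $f$ can obtain from at most $q_f$ available students. An acceptable matching is *stable* if $b_f(m)=u_f(m)$ for all $f$.

In this section preferences are the same in every period, and each $u_f$ is strict and responsive. Responsiveness means that replacing a student by one of higher individual value raises utility, and that adding a student raises utility exactly when her individual value is positive. Stable matchings then exist (Gale and Shapley, 1962).

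**Repeated Game.** Each period begins with an i.i.d. public *state*. It contains a randomization device and, in Section 4, the current preferences. An ex ante history $\bar h$ lists past states and matchings, and an ex post history $h$ adds the current state. A *matching process* $\mu$ measurably recommends a matching $\mu(h)$ at every ex post history.

A hospital may deviate by hiring any set of available students within its quota. The other hospitals then keep their remaining students. Let $U_f$ denote the average discounted continuation payoff, with discount factor $\delta\in(0,1)$. A process is *self-enforcing* if, at every history, its recommendation is acceptable and no hospital gains from any contingent plan of deviations.

I use two facts from Liu (2023): it suffices to check one-shot deviations, and the realized matching identifies the deviating hospital.

Fix a self-enforcing process and put $\underline U_f=\inf_{\bar h}U_f(\bar h)$. If $m=\mu(h)$ and $h^+$ is the history that follows compliance, then
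$$(1-\delta)\,[b_f(m)-u_f(m)]\le\delta\,[U_f(h^+)-\underline U_f].\tag{1}$$
Equivalently,
$$U_f(h)\ge(1-\delta)\,b_f(m)+\delta\,\underline U_f.\tag{2}$$
Taking expectations and then the infimum gives
$$\underline U_f\ge\inf_{\bar h}\mathbb E[\,b_f(\mu(h))\mid\bar h\,].\tag{3}$$

### 3.2 Top Block Sequence

In any market, let $\underline u_f$ be the minimum of $b_f$ over acceptable matchings.

**Definition 1.** A nonempty set $T$ of hospitals is a *top block* if every lottery over acceptable matchings that gives each $f\in T$ at least $\underline u_f$ gives each $f\in T$ exactly $\underline u_f$.

The hospital in a top coalition is a top block by itself. In the first example, $\{f_1,f_2\}$ is a top block.

Fix a stable matching $m^*$. If the market has a top block $T$, remove $T$ and the students $m^*(T)$. The restriction of $m^*$ is stable in what remains. Recompute the minmax payoffs there, and repeat until no top block is left. Let $\mathcal T$ be the set of removed hospitals, and let $\underline u_f^{\mathcal R}$ be the minmax payoffs in the final, *reduced* market.

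### 3.3 The Limit of Self-Enforcement

Consider lotteries over the acceptable matchings that agree with $m^*$ on $\mathcal T$. Let $\Lambda$ contain those that give every $f\notin\mathcal T$ at least $\underline u_f^{\mathcal R}$, and $\Lambda^*$ those that give every such $f$ strictly more.

The *outcome* of a process is the discounted distribution of its on-path matchings. A hospital is *untouchable* if it receives the same students at every history of every self-enforcing process, for every $\delta$.

**Theorem 1.**

1. *For every $\delta$, every self-enforcing process agrees with $m^*$ on $\mathcal T$ at every history, and its outcome lies in $\Lambda$.*
2. *The set $\Lambda^*$ is nonempty and dense in $\Lambda$. For $\delta$ close to one, any given $\lambda\in\Lambda^*$ is played in every period on the path of a self-enforcing process.*
3. *The set of self-enforcing outcomes converges to $\Lambda$ as $\delta\to1$. A hospital is untouchable if and only if it belongs to $\mathcal T$.*

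The key step is that a top block separates from the market. Its hospitals want no outside student who would accept them, and its students would leave for no outside hospital.

## 4 Large Market Analysis

### 4.1 The Setup

I use Liu's tiered model. There are $n$ hospitals with $q$ seats each, and $\lceil\beta qn\rceil$ students per period, where $\beta>0$. Hospitals form nonempty *classes* $\mathcal F^1,\dots,\mathcal F^K$ of sizes $n_k$, with $n_k/n\to x_k$. Students form nonempty *tiers* $1,\dots,L$ of sizes $N_l$, with limiting population shares $y_l$. Shares may be zero. Put
$$Q_k=q\sum_{j\le k}n_j,\qquad P_l=\sum_{i\le l}N_i,\qquad X_k=\sum_{j\le k}x_j,\qquad Y_l=\beta\sum_{i\le l}y_i .$$

Students prefer classes with smaller indices, and prefer any job to unemployment. Their rankings within classes are uniformly random.

Hospital utilities are additive. A tier-$l$ student $w$ is worth $V_l(\zeta_{fw})$ to $f$, where $\zeta_{fw}$ is uniform on $[0,1]$. Each $V_l$ is nonnegative, continuous and strictly increasing, and $V_l(0)>V_{l+1}(1)$. Write $\bar V_l=V_l(1)$ and $\bar V=(\bar V_l)_l$. All draws are independent and are renewed every period. I discard the null event that two $\zeta$'s coincide or that one equals 0 or 1.

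**Definition 2.** A process has *vacancy rate* $p$ in class $k$ if, after every on-path ex ante history, each hospital in $\mathcal F^k$ has an empty seat with probability at least $p$. Class $k$ is *reducible at rate $p$* if there are $\underline\delta<1$ and $\underline n$ such that a self-enforcing process with this rate exists whenever $\delta>\underline\delta$ and $n>\underline n$. It is *reducible* if this holds for some $p>0$.

Liu's Theorem 4 says that class $k$ is reducible if $x_k>0$.

### 4.2 Which Classes Can Be Reduced?

Fix $k$ and let
$$\rho_n=\max_l\,\min\{Q_k/P_l,\;P_l/Q_k\}.$$

**Theorem 2.**

1. *If $Q_k\to\infty$ and $\liminf\rho_n>0$, then class $k$ is reducible.*
2. *Fix $\delta$. Along any subsequence with $\rho_n\to0$, the expected fraction of class $k$ with a vacancy tends to zero, uniformly over self-enforcing processes and ex ante histories.*

*In particular, if $Q_k+N_1\to\infty$, then class $k$ is reducible if and only if $\liminf\rho_n>0$.*

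The size of the class itself is irrelevant: a single hospital ranked below a non-vanishing class is reducible. Reducibility is not monotone in rank either. Suppose there are two tiers with $N_1\sim\sqrt n$, and three classes with $n_1\sim\sqrt n$ and $n_2\sim n^{3/4}$. Then the first and third classes are reducible, and the second is not.

### 4.3 What Can Be Sustained?

Let $k^*$ be the first class with $x_{k^*}>0$. I call it the *leading* class, and I call the classes above it *elite*.

**Assumption 1.** Every $N_l$ tends to infinity. If elite classes exist, then $y_1>0$ and $[V_1(1)-V_1(1-t)]/t$ is bounded away from zero and infinity on $(0,1]$.

A hospital's $j$-th favorite student is worth approximately
$$v_n(j)=V_l\Big(\frac{P_l-j}{N_l}\Big)\quad\text{if }P_{l-1}<j\le P_l,\qquad v_n(j)=0\quad\text{if }j>P_L .$$

Call a student a *fan* of $f$ if she ranks $f$ first within its class. For the leading class, let $R_i$ be the time of the $i$-th success in independent trials with success probability $1/n_{k^*}$. This describes the position of a hospital's $i$-th best fan in its list. For every other class set $R_i=\infty$. The *floor* of class $k$ is
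$$\underline u_k^n=\sum_{i=1}^q\mathbb E\,v_n\big(\min\{R_i,\;Q_k-q+i\}\big).\tag{4}$$

The floors have simple limits. Let $v(t)=V_l\big((Y_l-t)/(Y_l-Y_{l-1})\big)$ on $(Y_{l-1},Y_l]$, and let $v(t)=0$ for $t>\beta$. Let $\Gamma_i$ be the arrival times of a unit-rate Poisson process. Whenever $X_k\notin\{Y_1,\dots,Y_L\}$, the floor of a non-elite class $k$ converges to
$$\underline u_{k^*}=\sum_{i=1}^q\mathbb E\,v\big(X_{k^*}\min\{1,\Gamma_i/q\}\big),\qquad \underline u_k=q\,v(X_k)\quad(k>k^*).$$

The *hiring profile* of a process is $z=(z_{fl})$, where $z_{fl}$ is the expected discounted average number of tier-$l$ students hired by $f$. Let $Z_n$ be the polytope of all $z\ge0$ such that
$$\sum_lz_{fl}\le q,\qquad\sum_fz_{fl}\le N_l,$$
$$z_{f1}=q\ \text{ for elite }f,\qquad z_f\cdot\bar V\ge\underline u_k^n\ \text{ for }f\in\mathcal F^k,\ k\ge k^*.$$
Distances between profiles are measured in the sup norm.

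**Theorem 3.** *Let Assumption 1 hold, and fix $\epsilon>0$.*

1. *For every $\delta$ and all large $n$, every self-enforcing process gives each $f\in\mathcal F^k$ at least $\underline u_k^n-\epsilon$ after every ex ante history. Its hiring profile is within $\epsilon$ of $Z_n$.*
2. *There are $\underline\delta<1$ and $\underline n$ such that the following holds for all $\delta>\underline\delta$, $n>\underline n$ and $z\in Z_n$. Some self-enforcing process, stationary on its path, has a hiring profile within $\epsilon$ of $z$ and gives each $f$ a payoff within $\epsilon$ of $z_f\cdot\bar V$.*

**Corollary 1.** *Let Assumption 1 hold and let $k\ge k^*$. The supremum of the rates at which class $k$ is reducible is*
$$\liminf_n\;\min\Big\{1,\;q-\min_{z\in Z_n}\max_{f\in\mathcal F^k}\sum_lz_{fl}\Big\}.$$

To understand (4), note that only $Q_k-q$ seats can be used to withhold students from $f$. Liu's serial dictatorship gives $f$ an average student among those hired by its class. The optimal punishment fills all of those $Q_k-q$ seats first, and leaves $f$ the marginal students.

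Fans are the exception, because only a higher class can withhold them. For the leading class this task would fall to the elites, who may have unboundedly many seats while $f$ has only a few fans. The hardest step is to show that the elites nevertheless cannot be made to help. The threat against one elite hospital depends on how much the other elites will sacrifice to carry it out, and these threats unravel.

### 4.4 How Much Patience Is Needed?

For classes with $0<X_k<Y_1$, define
$$p_k(\delta)=\min\Big\{1,\;q-\frac{\underline u_k}{\bar V_1}-\frac{1-\delta}{\delta}\Big\}.$$

**Theorem 4.** *Let Assumption 1 hold and let $X_{k^*}<Y_1$. Fix $\delta$, and consider the classes with $0<X_k<Y_1$.*

1. *If $n_k\to\infty$ and $p>\max\{0,p_k(\delta)\}$, then for large $n$ no self-enforcing process has vacancy rate $p$ in class $k$.*
2. *If $p_{k^*}(\delta)>0$, then for every $\epsilon>0$ and large $n$, one self-enforcing process has vacancy rate $p_k(\delta)-\epsilon$ in all these classes simultaneously.*

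For the leading class this determines the optimal rate at every discount factor. The rate is positive exactly when
$$\delta>\delta^*=\frac1{1+q-\underline u_{k^*}/\bar V_1}.$$

## 5 Conclusion

Top blocks determine which hospitals are untouchable in a finite market. In a large market, a comparison of seats with students determines which classes can be reduced, and the floors (4) determine by how much.

Two questions remain open. I have not determined the floors without Assumption 1. At a fixed discount factor, I have not found the optimal vacancy rate for classes that reach below the top tier, or for non-leading classes when $\delta\le\delta^*$.

## A Appendix

A *rule* maps the current state to a matching. "With high probability" means with probability tending to one. The notation $a_n\asymp b_n$ means that $a_n/b_n$ stays bounded away from zero and infinity.

### A.1 An Enforcement Lemma

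Suppose some hospitals are designated *active*, and in each state some acceptable matchings are designated *admissible*, subject to two conditions.

- At an admissible matching, $b_f=u_f$ for every inactive $f$.
- Given an admissible matching and an active $f$, there is an admissible matching that leaves $f$ empty and leaves the other active hospitals unchanged.

**Lemma 1.** *Suppose stage payoffs lie in an interval of length $B$. Let $\sigma$ and $(\pi^f)$ be admissible rules such that, for each active $f$, $u_f(\pi^f)=b_f(\pi^f)$ in every state and $\mathbb Eu_f(\sigma)\ge\mathbb Eu_f(\pi^f)+\epsilon$. Then some process that follows $\sigma$ on its path is self-enforcing for all $\delta$ above a threshold that depends only on $B/\epsilon$.*

*Proof.* Let $a_f=\mathbb Eu_f(\sigma)$. Since $b_f\ge0$, we have $a_f\ge\epsilon$. Let $\sigma^f$ follow $\sigma$ but empty $f$ with independent probability $\epsilon/(2a_f)$. It pays $a_f-\epsilon/2$ to $f$, and $a_g$ to every other active $g$.

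Put $D=\lceil4B/\epsilon\rceil$ and start with $\sigma$. After a deviation by an active $f$, play $\pi^f$ for $D$ periods and then $\sigma^f$ forever. Ignore deviations by inactive hospitals, and by $f$ during $\pi^f$. These bring no current gain.

Any other deviation by $g$ gains at most $(1-\delta)B$ and leads to a continuation payoff of at most $a_g-\epsilon/2-(1-\delta^D)\epsilon/2$. Compliance leads to $a_g-\epsilon/2$ during $\sigma^g$, and to at least $a_g-(1-\delta^D)B$ in the other phases. It therefore suffices that
$$\delta\min\big\{(1-\delta^D)\epsilon/2,\;\epsilon/2-(1-\delta^D)B\big\}\ge(1-\delta)B .$$
This holds for $\delta$ near one, because $D\epsilon/2\ge2B$. ∎

### A.2 Proof of Theorem 1

**Lemma 2.** *Let $T$ be a top block in a market with stable matching $m^*$, and let $f\in T$.*

1. *$u_f(m^*)=\underline u_f$.*
2. *$b_f(m)=u_f(m)$ at every acceptable $m$ that agrees with $m^*$ on $T$.*
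3. *Every student in $m^*(f)$ prefers $f$ to every hospital outside $T$.*

*Proof.* Stability gives $u_g(m^*)=b_g(m^*)\ge\underline u_g$ for all $g$. Part 1 now follows from Definition 1.

Suppose part 2 fails. By stability, $f$ does not wish to drop any member of $m^*(f)$. By responsiveness, it must then gain by adding one available student $w$, possibly in place of a current one. If $w\in m^*(T)$, then $f$ and $w$ block $m^*$. Otherwise the change benefits $f$ and leaves the rest of $T$ unaffected, contrary to Definition 1.

For part 3, suppose $w\in m^*(f)$ prefers some $g\notin T$. Let $m_0$ agree with $m^*$ on $T$ and leave all other hospitals empty. Obtain $m_1$ by moving $w$ to $g$. The students available to $f$ at $m_1$ are those available at $m_0$, except $w$. Part 2 and strictness give $b_f(m_1)<u_f(m^*)=\underline u_f$, a contradiction. ∎

*Part 1.* Argue by induction along the sequence of blocks. Suppose every recommendation agrees with $m^*$ on the blocks already removed, and let $T$ be the next block. Every recommendation restricts to a matching of the current submarket.

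By (2) and (3), each hospital in this submarket obtains at least its minmax payoff there, at all ex ante and ex post histories. Every continuation payoff vector comes from a lottery, so these inequalities are equalities on $T$. The stage payoff of each $f\in T$ is therefore always its minmax payoff. Lemma 2 and strictness show that $f$ always receives $m^*(f)$. In the reduced market, the same inequalities show that the outcome lies in $\Lambda$.

*Part 2.* The set $\Lambda$ is convex and contains $m^*$. Let $T_0$ be the set of $f\notin\mathcal T$ that receive exactly $\underline u_f^{\mathcal R}$ throughout $\Lambda$. By averaging, some $\lambda_0\in\Lambda$ gives strictly more to all other hospitals of the reduced market.

Suppose $T_0\neq\emptyset$. It is not a top block, so some lottery $\nu$ in the reduced market gives its members at least their minmax payoffs, and gives one of them more. Then $(1-t)\lambda_0+t\nu\in\Lambda$ for small $t>0$, contrary to the definition of $T_0$. Hence $\lambda_0\in\Lambda^*$, and mixing with $\lambda_0$ proves density.

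Make the hospitals outside $\mathcal T$ active. Call a matching admissible if it is acceptable and agrees with $m^*$ on $\mathcal T$. By part 3 of Lemma 2, the students of a block are unavailable to hospitals removed later or never. By part 2, inactive hospitals then satisfy $b_f=u_f$.

For active $f$, take a matching that minimizes $b_f$ in the reduced market, and let $f$ hire its best available set. This does not change who is available to $f$, so it gives a rule $\pi^f$ with $u_f=b_f=\underline u_f^{\mathcal R}$. Lemma 1 now applies.

*Part 3.* Convergence follows from parts 1 and 2 and the compactness of $\Lambda$. If $f\notin\mathcal T$, then $u_f(\lambda_0)>\underline u_f^{\mathcal R}\ge0$, so $f$ sometimes hires under $\lambda_0$. Emptying $f$ with a small probability keeps the lottery in $\Lambda^*$. Thus $f$ is not untouchable. ∎

### A.3 Proof of Theorem 2

#### A.3.1 Submarkets and Rewards

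Fix a class $\bar k$ with $Q_{\bar k}\to\infty$, and suppose all ratios $n_j/Q_{\bar k}$ and $N_l/Q_{\bar k}$ converge in $[0,\infty]$. Call a class or tier *thin* if its ratio tends to zero. Let $a$ and $l^*$ be the first class and the first tier that are not thin. Assume $N_{l^*}\asymp Q_{\bar k}$.

The active hospitals are those in classes $a,\dots,\bar k$. Admissible matchings are built in three stages.

1. Classes above $a$ run deferred acceptance with all students.
2. Active hospitals are matched arbitrarily with the remaining students, whom I call *free*.
3. Classes below $\bar k$ run deferred acceptance with the students who are left.

Students agree on the order of the classes, so both conditions of Section A.1 hold. For large $n$, the first stage hires $Q_{a-1}=o(Q_{\bar k})$ students and exhausts the tiers in order. The number $N_l'$ of free students in tier $l$ is therefore deterministic. The set of free students is independent of the active hospitals' values and of the rankings within active classes.

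Call a profile $z\ge0$ for the active hospitals *feasible* if $\sum_lz_{fl}\le q$, $\sum_fz_{fl}\le N_l'$, and it uses only tiers with $N_l'\to\infty$.

**Lemma 3.** *For every feasible $z$ there is an admissible rule with expected hires $z$ and $\mathbb Eu_f=z_f\cdot\bar V-o(1)$, uniformly in $f$ and $z$. Under this rule, the number of hires of $f$ is always $\sum_lz_{fl}$ rounded up or down.*

*Proof.* Consider the nonnegative matrices whose row sums lie between these roundings and whose column sums are at most $N'_l$. The constraints are totally unimodular, so $z$ is an average of integer matrices of this kind. Draw one. In each tier, let the hospitals with positive entries choose that many favorite students, in uniformly random order.

A hospital faces fewer than $\sqrt{N_l'}$ students only if there are at least $(N'_l-\sqrt{N'_l})/q$ choosers and it is among the last $\sqrt{N'_l}$. This has probability $o(1)$. The set it faces is independent of its own values, so the expected $\zeta$ of each of its hires tends to one. ∎

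#### A.3.2 Room for Incentives

For an active $f$, consider Liu's punishment: the free students, in $f$'s order of preference, each choose their favorite active hospital with an open seat. A student who chooses before $f$ is full is hired by $f$ or is unavailable to it. Later students are worse than all its hires. Hence $u_f=b_f$. Let $d_j$ be the resulting expected payoff when $f\in\mathcal F^j$.

**Lemma 4.** *There is $\gamma>0$ such that, for large $n$, some feasible $z^\circ$ satisfies $z^\circ_f\cdot\bar V\ge d_j+\gamma$ for every active class $j$ and every $f\in\mathcal F^j$.*

*Proof.* Number the free students in $f$'s order, starting from $Q_{a-1}+1$. Tier $l$ occupies the positions in $(P_{l-1},P_l]$, and class $j$ receives the positions in $(Q_{j-1},Q_j]$. By symmetry, each of the latter students goes to $f$ with probability $1/n_j$, conditional on all values. Let $z^j$ be the resulting vector of expected hires. Then $d_j\le z^j\cdot\bar V$.

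Choose $c>0$ with $3cQ_{\bar k}\le\min\{Q_a,P_{l^*}\}$ for large $n$. Positions between $cQ_{\bar k}$ and $3cQ_{\bar k}$ belong to tier $l^*$ and go to class $a$. Every position beyond $cQ_{\bar k}$ follows a non-vanishing fraction of tier $l^*$, so its expected value falls short of $\bar V_{l^*}$ by a positive constant. Thus, for some $\gamma_1>0$,
$$d_a\le z^a\cdot\bar V-\gamma_1,\qquad d_j\le q\bar V_{l^*}-\gamma_1\quad(j>a).$$

Obtain $\hat z^j$ from $z^j$ by deleting the thin tiers. This is an $o(1)$ change unless class $j$ is thin. Let $\mathbf e$ be the unit vector of tier $l^*$, and choose $t\in(0,1)$ with $tq\bar V_1\le\gamma_1/2$. Define the rows of $z^\circ$ as follows.

- Class $a$ receives $(1-t)\hat z^a$. Its margin over $d_a$ is at least $\gamma_1/2-o(1)$.
- Each thin active class receives $q\mathbf e$. Its margin is at least $\gamma_1$.
- Each other active class $j$ receives $(1-tc)\hat z^j+tcq\mathbf e$. Its margin is at least $tc\gamma_1-o(1)$.

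Class $a$ releases at least $2tcQ_{\bar k}$ students of tier $l^*$, and the others take at most $(tc+o(1))Q_{\bar k}$ more. The use of other tiers does not rise. So $z^\circ$ is feasible. ∎

#### A.3.3 Completion of the Proof

*Part 1.* If the claim failed, there would be $n_i\to\infty$ and $\delta_i\to1$ at which no self-enforcing process has vacancy rate $1/i$. Pass to a subsequence along which the ratios of Section A.3.1 converge, with $\bar k=k$. Some $P_l/Q_k$ has a positive finite limit, so $N_{l^*}\asymp Q_k$.

Choose $p\in(0,1)$ with $pq\bar V_1\le\gamma/2$, and implement $(1-p)z^\circ$ by Lemma 3. Each active hospital hires at most $(1-p)q$ students on average, so it has a vacancy with probability at least $p$. For large $n$ its payoff exceeds $d_j$ by at least $\gamma/4$. Lemma 1 gives a threshold for $\delta$ that is independent of $n$, a contradiction.

*Part 2.* It suffices to consider subsequences along which two things hold. First, $P_{l-1}=o(Q_k)$ and $Q_k=o(N_l)$ for a fixed $l$, where $P_0=0$. Such an $l$ exists because $\rho_n\to0$ and $P_L\ge\beta Q_k$. Second, a fixed class $j$ is the largest of the first $k$. Then $P_{l-1}=o(n_j)$.

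For $g$ in the first $k$ classes, let $\xi_g$ be the value of its $(Q_k+q)$-th favorite student in tier $l$. Then $\xi_g\le\bar V_l$ and $\mathbb E\xi_g\to\bar V_l$. At any matching, at least $q$ students worth $\xi_g$ or more are outside the first $k$ classes, and so are available to $g$. By (3),
$$\underline U_g\ge q\bar V_l-o(1).$$

At every ex ante history, the average payoff in class $j$ is at most $q\bar V_l+P_{l-1}\bar V_1/n_j=q\bar V_l+o(1)$. I claim that the average payoff in class $k$ is also at most $q\bar V_l+o(1)$. This is immediate if $j=k$ or $l=1$.

Otherwise, let $\chi$ be the probability at $\bar h$ that class $k$ currently hires a student from a tier above $l$. Such a student is available to all of class $j$. By (2), every $g\in\mathcal F^j$ has
$$U_g(\bar h)\ge q\bar V_l+(1-\delta)\,\chi\,[V_{l-1}(0)-\bar V_l]-o(1).$$
So $\chi=o(1)$ uniformly in $\bar h$, which proves the claim.

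Now average (1) over $f\in\mathcal F^k$. The right side is $o(1)$. On the left, $b_f-u_f\ge\xi_f$ whenever $f$ has a vacancy. Since $\xi_f\to\bar V_l>0$ in mean, the result follows by taking expectations. ∎

### A.4 Proof of Theorem 3

Use Section A.3.1 with $\bar k=K$, so that $a=k^*$ and only the elites are inactive. At admissible matchings they hire $Q^E=Q_{k^*-1}=o(N_1)$ students, all from tier 1, and every $N'_l$ tends to infinity. By the Glivenko–Cantelli theorem and uniform continuity, the largest difference between $v_n(j)$ and the value of a hospital's $j$-th favorite student tends to zero in mean.

#### A.4.1 Punishment for Deviation

**Lemma 5.** *Let $f\in\mathcal F^k$. Under any rule, $\mathbb Eb_f\ge\underline u_k^n-o(1)$ if $k\ne k^*$. If $k=k^*$, then*
$$\mathbb Eb_f\ge\underline u_k^n-q\bar V_1\Pr(\text{an elite hires a fan of }f)-o(1).$$
*The error terms do not depend on the rule.*

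*Proof.* At most $Q_k-q$ students are unavailable to $f$. Its $i$-th best available student therefore has rank at most $Q_k-q+i$, where ranks beyond $P_L$ count as empty seats. If $k=k^*$ and no elite hires a fan, then all fans are available, so this rank is also at most $R_i$. ∎

The next two lemmas show that the bound is attained.

**Lemma 6.** *Consider $f$ and $r$ other hospitals with $q$ seats each. Let at most $qr$ students rank them independently and uniformly, conditional on $f$ not being first. With probability $1-O(1/r)$, all these students can be placed at hospitals they prefer to $f$.*

*Proof.* Add students until there are $qr$, and split them into $q$ groups of size $r$. It suffices to match each group one-to-one with the $r$ hospitals. The probability that all hospitals a student prefers to $f$ lie in a given set of size $b$ is
$$\psi_b=\frac{r+1}{r}\Big(\frac1{r+1-b}-\frac1{r+1}\Big)=\frac b{r(r+1-b)}.$$
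By Hall's theorem, a group cannot be matched with probability at most
$$\sum_{b=1}^{r-1}\binom rb\binom r{b+1}\psi_b^{\,b+1}.$$

For $b\le r/2$, the summand is at most $(er/b)^{2b+1}(2b/r^2)^{b+1}=(2e/r)(2e^2/b)^b$. These terms sum to $O(1/r)$. For $r/2<b\le r-24$ we have $\psi_b\le1/25$, so the summand is at most $(4/5)^r$. For the remaining $b$ we have $\psi_b\le1/2$, so it is at most $r^{48}2^{-r/2}$. ∎

**Lemma 7.** *For $k\ge k^*$ and $f\in\mathcal F^k$, some admissible rule $\pi^f$ has $u_f=b_f$ in every state and $\mathbb Eu_f\le\underline u_k^n+o(1)$.*

*Proof.* Put $S=Q_k-Q^E-q$. The *targets* are $f$'s $S$ favorite free students, skipping its fans if $k=k^*$. If there are fewer such students, take them all. I claim that with high probability all targets can be placed at active hospitals they prefer to $f$.

For $k=k^*$, condition on the values, the free students and the set of fans, and apply Lemma 6.

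For $k>k^*$, the higher active classes have $H=Q_{k-1}-Q^E\asymp n$ seats, which every student prefers to $f$. Note that $S=H+q(n_k-1)$. We may assume there are more than $H$ targets.

- If $n_k\le n^{1/4}$, then with high probability at least $qn_k$ targets rank $f$ last in its class. Use them to fill the other hospitals of the class.
- If $n_k>n^{1/4}$, then with high probability there are at most $H$ fans, by Markov's inequality. Lemma 6 places $q(n_k-1)$ targets who are not fans within the class, or all such targets if there are fewer.

In both cases at most $H$ targets remain, and they go to the higher classes. This proves the claim.

Place the targets if this is possible, and otherwise place none. Let $f$ hire its $q$ best remaining free students, or all of them if there are fewer. Leave the other active seats empty. Then $u_f=b_f$.

Suppose the targets were placed. Let $r_i$ be the rank, among all students, of $f$'s $(S+i)$-th favorite free student. The $i$-th hire of $f$ has rank at least $\min\{R_i,r_i\}$. Indeed, either $k=k^*$ and its first $i$ hires are all fans, or the $i$-th hire comes after all $S$ targets.

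Elites hire only from tier 1. So $r_i=Q_k-q+i$ if this number exceeds $P_1$, with ranks beyond $P_L$ again counting as empty seats. Otherwise the two ranks both lie in tier 1 and differ by at most $Q^E=o(N_1)$. Hence $v_n(r_i)\le v_n(Q_k-q+i)+o(1)$, which gives the payoff bound. ∎

#### A.4.2 Elite Hospitals Cannot Help to Punish

**Lemma 8.** *Fix $\delta$, a number $\theta\in(0,1)$ and an elite class $j$. There is $\kappa>0$ such that, for all large $n$ and every self-enforcing process, some random set $A_j$ of tier-1 students has the following properties.*

1. *It is determined by the current values of classes $1,\dots,j$ and the current rankings within those classes.*
2. *After every history, it contains all students assigned to those classes.*
3. *$\Pr(|A_j|>\theta N_1)\le e^{-\kappa N_1}$.*

*Proof.* Argue by induction, with $A_0=\emptyset$. Take $A_{j-1}$ for the parameter $\theta/2$, and let $W'$ be the rest of tier 1. This set is independent of the values of class $j$ and of the rankings within it. Put $r=n_j=o(N_1)$. Below, $g$ ranges over $\mathcal F^j$.

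Define the *loss* $\ell_{gw}=\bar V_1-V_1(\zeta_{gw})$. Let $\Phi$ be its distribution function, and let $\bar\ell=\bar V_1-V_1(0)$. By Assumption 1 there are $c,C>0$ with $\Phi(t)\le Ct$ for $t\ge0$ and $\Phi(t)\ge ct$ for $0\le t\le\bar\ell$.

Set $C_1=q\bar V_1/\bar\ell\ge q$, and choose $\alpha\in(0,1)$ with $3C_1\alpha\delta/(1-\delta)<1$. Choose $\theta'\in(0,\theta/(12C)]$, smaller than $V_1(0)-\bar V_2$ if $L>1$. For the given process, define the numbers
$$\tau=\frac\delta{1-\delta}\max_g\,(q\bar V_1-\underline U_g),\qquad\eta=\max\{\tau,\theta'/r\},\qquad s=\alpha\eta .$$
By (1), $b_g-u_g\le\tau$ at every history.

*Step 1: Cutoffs.* Let $t=(t_g)$ be a vector of positive multiples of $s$. Say that $g$ *admits* $w\in W'$ if $\ell_{gw}\le t_g+\tau$. Let $B_g(t)$ contain those $w\in W'$ with $\ell_{gw}\le t_g$ who are admitted by no class-$j$ hospital that they prefer to $g$. These sets are disjoint. Call $g$ *content* if $|B_g(t)|>q$ or $t_g\ge\bar\ell$.

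Start with every $t_g=s$. While some hospital is not content, raise the cutoff of one such hospital by $s$. A hospital stays content when its own cutoff rises or another cutoff falls. The procedure therefore ends at the least vector $t^*$ at which all are content. In particular, the distribution of $t^*$ is symmetric across the class.

*Step 2: There are fewer than $r$ raises, except with probability exponentially small in $N_1$.* Condition on $W'$, and assume $|W'|\ge N_1/2$. Suppose $t$ is reached after exactly $r$ raises. Then $\sum_g(t_g-s)=rs$, and $t_g-s<\bar\ell$ for all $g$.

Let $I(t)$ count the students who, for some $g$, lie in $B_g(t)$ and have $\ell_{gw}\le t_g-s$. A hospital that was never raised contributes none. For any other $g$, these students belonged to $B_g$ just before its last raise, so there are at most $q$ of them. Thus $I(t)\le qr$.

Now fix such a vector $t$ in advance. For a given student, let $J_g$ be the number of class-$j$ hospitals other than $g$ that admit her. Then $\mathbb EJ_g\le C(2rs+r\tau)\le3Cr\eta$. Students are counted in $I(t)$ independently. By Jensen's inequality, each is counted with probability
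$$\sum_g\Phi(t_g-s)\,\mathbb E\frac1{1+J_g}\;\ge\;\frac{c\alpha r\eta}{1+3Cr\eta}\;\ge\;\frac{c\alpha\theta'}{1+3C\theta'}=:p_0 .$$
For large $n$ we have $qr\le p_0N_1/4$, so the Chernoff bound gives $\Pr(I(t)\le qr)\le e^{-p_0N_1/16}$. At most $4^r$ vectors can be reached in at most $r$ raises, and $r=o(N_1)$. A union bound completes the step, with constants that do not depend on the process.

*Step 3: At every history, $g$ hires from $W'$ only students whom it admits at $t^*$.* Let $G$ be the set of hospitals that violate this. If $g\in G$, then $t_g^*<\bar\ell$, so $|B_g(t^*)|>q$.

Take $w\in B_g(t^*)$. Substituting $w$ for the offending hire would gain $g$ more than $\tau$. So $w$ already works for $g$, or for a hospital she prefers. In the latter case her employer is in class $j$, because $w\notin A_{j-1}$. It does not admit her, so it belongs to $G$. A nonempty $G$ would thus employ more than $q|G|$ students, which is impossible.

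*Step 4: $\eta=\theta'/r$.* By Step 3, all of $B_g(t^*)$ is available to $g$ at every history. Hence $q\bar V_1-b_g\le qt_g^*$ if $|B_g(t^*)|>q$. Otherwise $t^*_g\ge\bar\ell$. In both cases $q\bar V_1-b_g\le C_1t_g^*$.

When there are fewer than $r$ raises, the average cutoff is below $2s$. Symmetry, Step 2 and (3) now give, for some $\kappa'>0$ and large $n$,
$$q\bar V_1-\underline U_g\le2C_1s+q\bar V_1e^{-\kappa'N_1}\le3C_1s .$$
The last inequality uses $s\ge\alpha\theta'/r$. By the choice of $\alpha$ we get $\tau<\eta$, so $\eta=\theta'/r$.

*Step 5: The set $A_j$.* Some tier-1 student is always outside the elite classes, and $\tau<\theta'$. So class $j$ never hires from a lower tier. Let $A_j$ consist of $A_{j-1}$ and all students admitted at $t^*$. Properties 1 and 2 follow.

At a fixed vector with fewer than $r$ raises, students are admitted independently, each with probability at most $3Cr\eta\le\theta/4$. By Hoeffding's inequality, more than $\theta N_1/2$ are admitted with probability at most $e^{-\theta^2N_1/8}$. A union bound over at most $4^r$ vectors, together with Step 2 and the induction hypothesis, gives property 3. ∎

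#### A.4.3 Completion of the Proof

Under an admissible rule, the elites hire $o(n)$ students, independently of the rankings within the leading class. They therefore hire a fan of a given leading hospital with probability $o(1)$. Lemma 5 gives $d_k\ge\underline u_k^n-o(1)$ for $k\ge k^*$.

Extend $z^\circ$ from Lemma 4 by giving each elite hospital $q$ tier-1 students. For large $n$, this profile lies in $Z_n$ and exceeds every non-elite floor by at least $\gamma/2$.

*Part 1.* The set $A_{k^*-1}$ is independent of the rankings within the leading class. So in a self-enforcing process, after any ex ante history, an elite hires a fan of a given $f\in\mathcal F^{k^*}$ with probability at most $\mathbb E|A_{k^*-1}|/n_{k^*}$. By Lemma 8 this can be made arbitrarily small. Lemma 5 and (3) give $\underline U_f\ge\underline u_k^n-o(1)$ in every class, uniformly over processes.

The hiring profile $z$ satisfies $z_f\cdot\bar V\ge\underline U_f$. Elite floors tend to $q\bar V_1$, so $z_{f1}=q-o(1)$ for elites. Replace each elite row by exactly $q$ tier-1 students, and multiply the other rows by $1-Q^E/N_1$. This moves $z$ by $o(1)$. The result satisfies the floor constraints up to $o(1)$, and the other constraints of $Z_n$ exactly. Mixing it with $z^\circ$, with any fixed positive weight on $z^\circ$, gives a point of $Z_n$ for large $n$.

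*Part 2.* Take $t\in(0,1)$ with $tq(1+\bar V_1)<\epsilon/2$, and implement $(1-t)z+tz^\circ$ by Lemma 3. Hires and payoffs are within $\epsilon$ of their targets for large $n$. For elites, who receive $b_f$, the payoff claim follows from Lemma 5.

Each active hospital receives at least $\underline u_k^n+t\gamma/2-o(1)$. For large $n$ this exceeds its payoff in Lemma 7 by at least $t\gamma/4$. Lemma 1, with $B=q\bar V_1$, supplies a threshold $\underline\delta$ that is independent of $n$ and $z$. ∎

*Proof of Corollary 1.* A vacancy rate $p$ implies $\sum_lz_{fl}\le q-p$ throughout the class, so part 1 gives the upper bound. Conversely, apply part 2 to a minimizing profile. By the rounding property in Lemma 3, a hospital whose expected number of hires is $x$ has a vacancy with probability $\min\{1,q-x\}$. ∎

### A.5 Proof of Theorem 4

Fix a small $\eta>0$. Call a tier-1 student *good for $g$* if she is worth at least $\bar V_1-\eta$ to $g$. These events are independent and have a common probability $\phi>0$.

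*Part 1.* There is $c>0$ such that, at every matching, at least $cN_1$ tier-1 students are outside the first $k$ classes. Fix $J$ with $(1-\phi)^J<c/2$. Apply Hoeffding's inequality and a union bound over at most $n^J$ sets. With high probability, for every set of $J$ hospitals in class $k$, fewer than $cN_1$ tier-1 students are good for none of them.

Suppose a self-enforcing process has vacancy rate $p\in(0,1]$. In the first period, at least $J$ hospitals of class $k$ have vacancies with probability at least $p-J/n_k$. So at some on-path history, one of them can add a good student. Its continuation payoff from compliance is at most $(q-p)\bar V_1$. By (1) and Theorem 3,
$$(1-\delta)(\bar V_1-\eta)\le\delta\,[(q-p)\bar V_1-\underline u_k+o(1)].$$
If $p>p_k(\delta)$, this fails for small $\eta$ and large $n$.

*Part 2.* Use Section A.3.1, with $\bar k$ the last class such that $X_{\bar k}<Y_1$. For active $k$ we have $\underline u_k\le\underline u_{k^*}$, so $p_k(\delta)\ge p_{k^*}(\delta)$. We may assume $\epsilon<p_{k^*}(\delta)$.

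To *complete* a matching, let the active hospitals in turn fill their open seats with unassigned free students who are good for them. At least $N_1-Q_{\bar k}\asymp n$ candidates always remain. In the rules below, a hospital's values for these candidates have not been used before its turn, so completion succeeds with high probability. If any step of a rule fails, the rule instead recommends a stable matching of the whole market, where no hospital has a current gain from deviating.

*The rule $\sigma$.* Each active hospital in class $k$ closes one seat with probability $p_k(\delta)-\epsilon/2$. Then complete the matching.

*The rule $\pi^f$, for active $f\in\mathcal F^k$.* Let $G$ be the set of other active hospitals in the first $k$ classes, so that $|G|/n\to X_k$. The targets are $f$'s $\lfloor(1-\eta)q|G|\rfloor$ favorite free students, skipping its fans if $k=k^*$. With high probability they all lie in tier 1.

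If $x_k>0$, first consider the targets who rank $f$ among their top $n^{1/3}$ within its class. Their expected number is $O(n^{1/3})$. Send each to her favorite leading-class hospital, which she prefers to $f$. These destinations are independent and uniform over the leading hospitals other than $f$. They are distinct with high probability, and a coincidence counts as a failure. A given hospital is a destination with probability $o(1)$.

Place each remaining target in turn at a hospital in $G$ that has an open seat, that she prefers to $f$, and for which she is good. At her turn, at least $\eta|G|$ hospitals in $G$ have open seats. If at least half of them are in higher classes, she prefers all of those. Otherwise $x_k>0$ and a non-vanishing fraction of class $k$ is open. Given $f$'s rank in her list, the class-$k$ hospitals she prefers then form a uniformly random set of size at least $n^{1/3}-1$, independent of earlier placements. In both cases her placement fails with probability $e^{-\Omega(n^{1/3})}$. So all placements succeed with high probability.

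Finally, let $f$ hire its $q$ best remaining free students, and complete the matching.

Under $\pi^f$ we have $u_f=b_f$ in every state. When the construction succeeds, the $i$-th hire of $f$ has rank at least $\min\{R_i,(1-\eta)q|G|\}$. By continuity of $V_1$,
$$\mathbb Eu_f(\pi^f)\le\underline u_k+\omega(\eta)+o(1),$$
where $\omega(\eta)\to0$ as $\eta\to0$.

*The process.* Start with $\sigma$. After a deviation by an active $g$, play $\pi^g$ until another active hospital deviates. Ignore deviations by inactive hospitals. Neither an inactive hospital nor the hospital being punished can gain from deviating.

Consider any other active $g\in\mathcal F^k$. When the construction succeeds, $g$ has at least $q-1$ good students. Its current gain from deviating is therefore always at most $\bar V_1+q\eta$. Under $\sigma$, and under every $\pi^f$ with $f\ne g$, its expected payoff is at least $(q-p_k(\delta)+\epsilon/2)\bar V_1-q\eta-o(1)$. A deviation thus lowers its continuation payoff by at least
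$$\Big(\frac{1-\delta}\delta+\frac\epsilon2\Big)\bar V_1-q\eta-\omega(\eta)-o(1).$$
For small $\eta$ and large $n$, this exceeds $\frac{1-\delta}{\delta}(\bar V_1+q\eta)$. The process is therefore self-enforcing, and its vacancy rate in class $k$ is at least $p_k(\delta)-\epsilon/2-o(1)$. ∎
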